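\documentclass[11pt]{article}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{eg}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\C}{\mathbb C}\newcommand{\R}{\mathbb R}\newcommand{\N}{\mathbb N}
\newcommand{\DD}{\mathbb D}\newcommand{\BB}{\mathbb B}\newcommand{\TT}{\mathbb T}
\newcommand{\EE}{\mathbb E}\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}
\newcommand{\eps}{\varepsilon}\newcommand{\lm}{\lambda}
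\newcommand{\ol}{\overline}\newcommand{\ff}{\mathbf f}
\newcommand{\Aut}{\operatorname{Aut}}\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\im}{\operatorname{Im}}

\title{\sc Failure of the AMNM property for $H^\infty$ of the ball and the
polydisc in every dimension greater than one}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A commutative Banach algebra is AMNM if its approximately multiplicative
functionals are all close to multiplicative ones. We prove that
$H^\infty(\Omega)$ is not AMNM when $\Omega$ is the ball, the polydisc, or any
bounded domain with $C^2$ boundary in $\C^n$, $n\ge2$. Indeed, for each
$\delta>0$ there is a $\delta$-multiplicative state at distance at least
$2-\delta$ from every character. We also show that a uniform algebra can be AMNM
while its ultrapowers are not. The proofs combine concentration of measure with a
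Ramsey-type theorem for bounded holomorphic functions of two variables.
\end{abstract}

\section{Introduction}

\subsection{The AMNM problem for uniform algebras}
A linear functional $\psi$ on a commutative Banach algebra $A$ is
\emph{$\delta$-multiplicative} if
\[ |\psi(fg)-\psi(f)\psi(g)|\le\delta\|f\|\|g\|\qquad(f,g\in A). \]
Following Johnson \cite{Johnson}, one calls $A$ an \emph{AMNM algebra} if the
distance from such a functional to the set of multiplicative functionals tends to
zero uniformly as $\delta\to0$. Johnson verified this for $C(K)$, the disc algebra
and many convolution algebras, and Howey \cite{Howey} did so for algebras of smooth
functions. For weighted semilattice algebras there is an exact answer: Choi,
Ghandehari and Pham \cite{CGP} completed the proof that all the weighted algebras
of a semilattice are AMNM precisely when its breadth is finite.

Uniform algebras are less well understood. Jarosz \cite{Jarosz} obtained positive
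results for singly generated algebras, for the ball algebras and for some algebras
$R(K)$, while Sidney \cite{Sidney} constructed uniform algebras that are not AMNM.
The main undecided examples have been algebras of bounded holomorphic functions;
the case of the disc is recorded as open in \cite{CGP}. In the terminology of
\cite{Jarosz}, the question is whether these algebras have an \emph{almost corona},
that is, almost multiplicative functionals lying far from all characters. We answer
it for the classical domains in two or more variables.

\subsection{Bounded holomorphic functions: old and new results}
Write $\DD$ for the unit disc and $\BB^n$ for the Euclidean unit ball of $\C^n$.

\begin{dfn}
A domain $\Omega$ \emph{almost retracts onto} a domain $D$ if there are holomorphic
maps $\alpha_j:D\to\Omega$ and $\beta_j:\Omega\to D$ with $\beta_j(\alpha_j(z))\to z$
for each $z\in D$.
\end{dfn}

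For $n\ge2$, the ball, the polydisc and every bounded domain with $C^2$ boundary in
$\C^n$ almost retract onto $\BB^2$ or $\DD^2$; see Example~\ref{eg:domains}.
A \emph{state} is a functional with $\|\psi\|=\psi(1)=1$.

\begin{thmalpha}\label{t:A}
Suppose that $\Omega$ almost retracts onto $\BB^2$ or $\DD^2$. For every $\delta>0$
there is a $\delta$-multiplicative state $\psi$ on $H^\infty(\Omega)$ such that
$\|\psi-\phi\|\ge2-\delta$ for every character $\phi$. In particular,
$H^\infty(\BB^n)$ and $H^\infty(\DD^n)$ are not AMNM when $n\ge2$.
\end{thmalpha}

Two states are never more than distance $2$ apart, so the failure is as large as it
can be. The same construction settles a permanence question.

\begin{thmalpha}\label{t:B}
Let $A$ be the ball algebra or the polydisc algebra in $n\ge2$ variables. The
conclusion of Theorem~\ref{t:A} holds for $\ell^\infty(A)$, and for the ultrapower
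of $A$ along any free ultrafilter on $\N$.
\end{thmalpha}

Since the ball algebras are AMNM, the class of AMNM uniform algebras is closed under
neither of these operations.

Both theorems come from a result on the character space $M(\cA)$, viewed with the
norm metric. For a bounded domain $X$ put
\[ d_X(x,y)=\sup\{|g(x)-g(y)| : g\in H^\infty(X),\ \|g\|\le1\}. \]

\begin{thmalpha}\label{t:C}
Let $\cA$ be one of the algebras $H^\infty(\Omega)$ of Theorem~\ref{t:A}, or one of
the $\ell^\infty$-sums or ultrapowers of Theorem~\ref{t:B}. Let $X\subset\C^N$ be a
bounded convex domain, with $N$ arbitrary. There exist $\Phi\in\cA^N$ and a map
$x\mapsto\sigma_x$ from $X$ to $M(\cA)$ such that
\[ \|P(\Phi)\|\le\sup_X|P|,\qquad \sigma_x(\Phi)=x,\qquad
   \|\sigma_x-\sigma_y\|=d_X(x,y) \]
for all polynomials $P$ and all $x,y\in X$.
\end{thmalpha}

The closest earlier work known to us is that of Pan, Wang and Yu \cite{PWY}, who
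give counterexamples to the corona problem on products of bounded $C^2$ domains,
including the ball and the polydisc. They obtain characters outside the closure of
the domain, whereas Theorem~\ref{t:A} requires functionals far from all characters,
those in the corona included. We do not use their results. For the unit balls of
infinite-dimensional Banach spaces, large analytic structures in the spectrum of
$H^\infty$ go back to Cole, Gamelin and Johnson \cite{CGJ}.

\subsection{Organization of the paper}
Take a holomorphic map $F$ from a two-dimensional domain into $X$, and mark finitely
many points near each of finitely many fibres. We want a new map containing many
copies of this configuration, placed so that every bounded holomorphic function is
nearly constant on the marked points of each fibre in most of the copies. We treat
one fibre at a time, as in the partite construction of Ne\v set\v ril and R\"odl
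\cite{NR}, from which we also borrow the word ``picture''.

After the preliminaries of Section~\ref{s:prelim}, we show in Section~\ref{s:join}
how to join up parts of a fibre by a connected curve. In Section~\ref{s:copies} we
place copies along dominating sequences, in the sense of \cite{BSZ}, and prove a
maximum principle which takes the place of the pigeonhole principle. The induction
over fibres is carried out in Section~\ref{s:ramsey}. In Section~\ref{s:main} we
deduce Theorem~\ref{t:C}, and obtain $\psi$ by averaging the characters $\sigma_x$
over a real sphere of high dimension. The last section contains examples.

\section{Preliminaries}\label{s:prelim}
From now on $D$ is either $\BB^2$ or $\DD^2$, and $\Gamma$ is the sphere or the torus
respectively. Let $\cO$ be the algebra of functions holomorphic near $\ol D$. Let
$\cB$ be the closed unit ball of $H^\infty(D)$; it is compact and metrizable for
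locally uniform convergence. All random objects take finitely many values.

\subsection{Lines and a seminorm}
Put $\lm_0(t)=(t,0)$ for the ball and $\lm_0(t)=(t,t)$ for the bidisc.

\begin{dfn}
A \emph{line} is a map $\lm=\gamma\circ\lm_0$ with $\gamma\in\Aut(D)$. Its
\emph{centre} is $\lm(0)\in D$, its \emph{tip} is $\lm(1)\in\Gamma$, and its
\emph{trace} is $\lm(\ol\DD)$. The trace of $\lm_0$ is denoted by $L_0$.
\end{dfn}

Traces are slices by complex affine lines in the ball, and graphs of automorphisms of
$\DD$ in the bidisc. Hence distinct traces have at most two common points.

Let $dt$ be normalized arc length on $\TT$, and $\|\cdot\|_2$ the corresponding norm.
If $u:\DD\to\C^N$ is bounded, holomorphic, and extends holomorphically near $1$, put
\[ [u]=\Big(\int_\TT\frac{|u(t)-u(1)|^2}{|t-1|^2}\,dt\Big)^{1/2},\qquad
   \|u\|_*=|u(1)|+[u]. \]
Thus $[u]^2$ is the local Dirichlet integral of \cite{RS}. For scalar $g$ and
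holomorphic Lipschitz $\Theta$ we have
\begin{equation}\label{e:rules}
|u(0)|\le\|u\|_2\le2\|u\|_*,\qquad [gu]\le\|g\|_\infty[u]+|u(1)|[g],\qquad
[\Theta\circ u]\le\Lip(\Theta)[u].
\end{equation}
If $u$ extends to an open disc $U$ centred at $1$, Cauchy's estimate gives
\begin{equation}\label{e:conv}
\|u\|_*\le C_U\big(\|u\|_2+\sup\nolimits_U|u|\big).
\end{equation}
So a bounded family tends to zero in $\|\cdot\|_*$ whenever it does so almost
everywhere on $\TT$ and uniformly on a complex neighbourhood of $1$.

A \emph{cut-off} is a function $\chi$, holomorphic near $\ol\DD$, with $\chi(0)=0$,
$\chi(1)=1$ and $|\chi|\le2$. There are arbitrarily \emph{thin} cut-offs, meaning that
$\chi(\ol\DD)$ lies in a prescribed neighbourhood of $[0,1]$. Indeed, map $\DD$
conformally onto a small convex neighbourhood of $[0,1]$ by a function $g$ with
$g(0)=0$, and put $\chi(t)=g(g^{-1}(1)t)$.

\subsection{Dilations}
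The involution $s(t)=(1-t)/(1+t)$ exchanges $\DD$ and the right half-plane. For $r>0$
and $b\in\R$ define $\tau_{r,b}\in\Aut(D)$ as follows. In the bidisc it replaces
$s(z_j)$ by $rs(z_j)+ib$ for $j=1,2$. In the ball it does this for $j=1$, and
multiplies $z_2/(1+z_1)$ by $\sqrt r$. Then
\begin{equation}\label{e:tau}
\tau_{r,b}(0)=\lm_0(s(r+ib)),\qquad
\tau_{r,b'}^{-1}\circ\tau_{r,b}=\tau_{1,(b'-b)/r}^{-1}.
\end{equation}
Write $t_b=s(ib)\in\TT$ and $\xi_b=\lm_0(t_b)$. Put $p(z)=1+z_1$ for the ball and
$p(z)=(1+z_1)(1+z_2)$ for the bidisc, and consider the ideal
\[ \cJ=\{h\in p^2\cO : h=0\text{ on }L_0\}. \]

\begin{lem}\label{l:decay}
Let $h\in\cJ$ and let $E\subset\R$ be compact. The following hold uniformly for
$b\in E$.
\begin{enumerate}
\item On compact subsets of $\C^2\setminus\{p=0\}$ we have $\tau_{r,b}\to\xi_b$ as
$r\to0$, and $h\circ\tau_{1,d}^{-1}=O(d^{-2})$ as $|d|\to\infty$.
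\item As $r\to0$, we have $h\circ\tau_{r,b}^{-1}=O(r^2)$ on compact subsets of
$\ol D\setminus\{\xi_{b'}:b'\in E\}$. The same holds on a fixed neighbourhood in $\C^2$
of any point that has no coordinate in $\{t_{b'}:b'\in E\}$.
\item For $z\in\ol D$ we have
$|h(\tau_{r,b}^{-1}z)|\le C_h\,r^2|\im s(z_1)-b|^{-2}$, where $C_h$ depends only on $h$.
The left side is zero if $z_1=-1$.
\end{enumerate}
\end{lem}

\begin{proof}
The first assertion of (i) follows from the definition. Put
$\Delta(t)=1-t+(r-ib)(1+t)$. The point $z'=\tau_{r,b}^{-1}z$ satisfies
\[ 1+z_j'=2r(1+z_j)/\Delta(z_j) \]
for $j=1$, and also for $j=2$ in the bidisc. In the ball,
$z_2'=2\sqrt r\,z_2/\Delta(z_1)$. When $r=0$, the only zero of $\Delta$ is $t_b$.
Consequently $|p(z')|$ is $O(1/|d|)$ in (i), is $O(r)$ in (ii), and is at most
$4r/|\im s(z_1)-b|$ in (iii). In each case either $z'\in\ol D$ or $z'\to\lm_0(-1)$.
It remains to note that $|h|\le C|p|^2$ near $\ol D$.
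\end{proof}

\section{Joining lines by a connected zero set}\label{s:join}
Call finite sets $Z_0,Z_1\subset\Gamma$ \emph{separated} if they are disjoint and, in
the case of the bidisc, $\zeta_j\ne\pm\zeta_j'$ for all $\zeta\in Z_0$,
$\zeta'\in Z_1$ and $j=1,2$.

\begin{lem}\label{l:join}
Let $\Lambda_0\ne\emptyset$ and $\Lambda_1$ be finite sets of lines whose sets of tips
$Z_0$ and $Z_1$ are separated. Let $S\subset D$ be finite and let $\eta>0$. There
exist $B\in\cO$ and a finite union $W$ of traces such that:
\begin{enumerate}
\item $W\cap D$ is connected, $B=0$ on $W$, and $|B|\le1$ on $\ol D$;
\item for each $\lm\in\Lambda_0$ there is $q_\lm\in\DD$ with $\lm(q_\lm)\in W$ and
$|1-q_\lm|\le2(1-|q_\lm|)$;
\item $|B-1|<\eta$ on $S$, and $\|B\circ\lm-1\|_*<\eta$ for $\lm\in\Lambda_1$;
\item there is $\gamma\in\Aut(D)$ with $\gamma(0)\in W$ and $B\circ\gamma\in\cJ$.
\end{enumerate}
\end{lem}

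\begin{proof}
We first arrange (i)--(iii), using a parameter $\rho<1$ close to $1$.

\emph{The ball.} Call an arc of a great circle \emph{real} if any two of its points
have real inner product. Such an arc spans a totally real plane, so it meets each trace
in a finite set. Choose $\zeta^*\in\Gamma\setminus Z_1$ with
$\langle\zeta,\zeta^*\rangle\notin\R$ for all $\zeta\in Z_0$. For fixed $\zeta\in Z_0$,
the vectors $v$ having real inner product with both $\zeta$ and $\zeta^*$ form a real
plane which contains neither point. For unit vectors $v$ in this plane, the short arcs
from $\zeta$ to $v$ and from $\zeta^*$ to $v$ are real, and they miss $Z_1$ for all but
finitely many $v$. We thus obtain a finite union $K$ of real arcs, missing $Z_1$, which
joins every point of $Z_0$ to $\zeta^*$.

Subdivide these arcs by a set $K_\rho$ of $O((1-\rho)^{-1/2})$ points, including all
endpoints, so that the angle $\theta$ between neighbours satisfies $\cos(\theta/2)>\rho$.
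Put
\[ W=\bigcup_{\xi\in K_\rho}\{z\in\ol D:\langle z,\xi\rangle=\rho\},\qquad
   B(z)=\prod_{\xi\in K_\rho}\frac{\rho-\langle z,\xi\rangle}{1-\rho\langle z,\xi\rangle}. \]
The traces belonging to neighbours $\xi,\xi'$ meet at $\rho(\xi+\xi')/(1+\cos\theta)$,
which has norm $\rho/\cos(\theta/2)<1$. This gives (i). Every point of $\ol D\setminus K$
has a neighbourhood in $\C^2$ on which each factor is $1+O(1-\rho)$, uniformly in $\xi$.
There $B=1+O((1-\rho)^{1/2})$, so (iii) follows from \eqref{e:conv}. If
$\lm\in\Lambda_0$ has tip $\zeta$, then $t\mapsto\langle\lm(t),\zeta\rangle$ is a
self-map of $\DD$ fixing $1$, and so has a derivative $c>0$ there. It takes the value
$\rho$ at a point $q_\lm=1-(1-\rho)/c+O((1-\rho)^2)$, which gives (ii).

\emph{The bidisc.} Let $\xi$ range over the points $(\zeta_1,\zeta_2')$ with
$\zeta,\zeta'\in Z_0$. Write $s_j=s(\ol\xi_jz_j)$ and, using principal roots, put
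\[ W_\xi=\Big\{\Big(\xi_1t,\ \xi_2\frac{\rho-t}{1-\rho t}\Big):|t|\le1\Big\},\qquad
   B_\xi=\frac{\sqrt{s_1}\sqrt{s_2}-\sqrt{s(\rho)}}{\sqrt{s_1}\sqrt{s_2}+\sqrt{s(\rho)}}. \]
In $D$, the trace $W_\xi$ has equation $s_1s_2=s(\rho)$. It contains $(\rho\xi_1,0)$ and
$(0,\rho\xi_2)$, so $W=\bigcup W_\xi$ meets $D$ in a connected set. Along a line with tip
$\xi$, each $s_j$ vanishes at $t=1$ with negative derivative. Hence $s_1s_2=g(t)^2$ near
$1$, where $g(1)=0$ and $g'(1)<0$, and $q_\lm=g^{-1}(\sqrt{s(\rho)})$ satisfies (ii).

On $D$ we have $|B_\xi|<1$, and $B_\xi=0$ on $W_\xi\cap D$. As $\rho\to1$, we have
$B_\xi\to1$ uniformly on a neighbourhood in $\C^2$ of each $z\in\ol D$ with
$z_j\ne\pm\xi_j$ for $j=1,2$. By \eqref{e:conv}, $B=\prod B_\xi$ satisfies (iii) for some
$\rho$. To obtain an element of $\cO$, write $W_\xi=\gamma_\xi(L_0)$ and replace
$B_\xi(z)$ by $B_\xi(\gamma_\xi(\rho'\gamma_\xi^{-1}z))$, where $\rho'<1$. This function
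still vanishes on $W_\xi$, and \eqref{e:conv} shows that (iii) survives if $\rho'$ is close
to $1$.

\emph{Condition} (iv). Choose $\gamma$ with $\gamma(L_0)\subset W$. After composing it
with a rotation $z\mapsto e^{i\theta}z$, we may assume that $p\circ\gamma^{-1}$ has no zero
on $Z_1$. Let $p_\delta$ be obtained from $p$ by replacing each factor $1+z_j$ with
$1+\delta+z_j$, and multiply $B$ by $(p/p_\delta)^2\circ\gamma^{-1}$. This gives (iv), and
for small $\delta>0$ it preserves (i)--(iii).
\end{proof}

\section{Copies and a maximum principle}\label{s:copies}
Throughout this section we fix a bounded open set $Y'\subset\C^N$, functions $H\in\cJ^N$
and $k\in\cJ$, a number $\kappa>0$, and finite sets of lines $\Lambda_1\subset\Lambda$. We
assume that $k=1$ at the tips of $\Lambda_1$, and that
\[ G_w=H+(1-k)w\qquad(w\in\C^N,\ |w|\le\kappa) \]
maps $\ol D$ into $Y'$. Note that $G_w=w$ on $L_0$. Put $R=\sup\{|x|:x\in Y'\}$.

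\begin{dfn}
Let $F\in\cO^N$, $\gamma\in\Aut(D)$ and $|w|\le\kappa$. The pair $(\gamma,w)$ is an
\emph{$\eta$-copy in $F$} if $F\circ\gamma=G_w$ at the tips of $\Lambda_1$ and
\begin{equation}\label{e:copy}
\|(F\circ\gamma-G_w)\circ\lm\|_2<\eta\quad(\lm\in\Lambda),\qquad
[(F\circ\gamma-G_w)\circ\lm]<\eta\quad(\lm\in\Lambda_1).
\end{equation}
\end{dfn}

The next lemma inserts a row of small copies along $L_0$. It is essential that their
relative spacing $T$ does not depend on $F$.

\begin{lem}\label{l:row}
For each $\eta>0$ there is $T\ge1$ with the following property. Let $F\in\cO^N$ map
$\ol D$ into $Y'$, and let $\Lambda'$ be a finite set of lines. Let $\cN$ be the finite set
of all $b\in\R$ such that $t_b$ is a coordinate of a tip of $\Lambda'$, or $\xi_b$ lies on a
trace of $\Lambda'$ other than $L_0$. Let
\[ E\subset\{b\in\R\setminus\cN:|F(\xi_b)|<\kappa\} \]
be compact, and let $E_r$ be a maximal $Tr$-separated subset of $E$. Then for all small
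$r>0$ there is $F_r\in\cO^N$ such that:
\begin{enumerate}
\item $F_r=F$ at the tips of $\Lambda'$, and $\|(F_r-F)\circ\lm\|_*\to0$ as $r\to0$ for
$\lm\in\Lambda'$;
\item $(\tau_{r,b},F(\xi_b))$ is an $\eta$-copy in $F_r$ for every $b\in E_r$;
\item $F_r(\ol D)\subset Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
We may assume that $E\neq\emptyset$. Let $Z$ and $Z'$ be the sets of tips of $\Lambda_1$ and
$\Lambda'$. Multiplying $k$ by Lagrange polynomials, we get functions $\ell_\zeta\in\cJ$
$(\zeta\in Z)$ which equal $1$ at $\zeta$ and $0$ on the rest of $Z$. Fix a linear operator
$I$ which extends functions on $Z'$ to polynomials. For a family $c=(c_{b\zeta})$ in
$\C^N$, indexed by $E_r\times Z$, put $\|c\|=\max|c_{b\zeta}|$ and
\[ K_b=\sum_{\zeta\in Z}c_{b\zeta}\ell_\zeta,\qquad
   U=\sum_{b\in E_r}\Big((H+K_b)\circ\tau_{r,b}^{-1}-F\cdot(k\circ\tau_{r,b}^{-1})\Big). \]
We shall take $F_r=F+U-I(U|_{Z'})$ for a suitable $c$.

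There are $O(1/r)$ terms in $U$. By Lemma~\ref{l:decay}(ii), $U=O(r)(1+\|c\|)$ on a fixed
neighbourhood of $Z'$ and on compact subsets of $\ol D\setminus\{\xi_b:b\in E\}$. Hence
$I(U|_{Z'})$ obeys the same bound on every compact set. Moreover $U=0$ on $L_0$. By
\eqref{e:conv}, (i) holds as long as $c$ remains bounded.

Since $k=1$ on $Z$, the polynomial $p$ has no zero on $Z$. Also, each trace meets $\{p=0\}$
in a finite set. Let $K$ be the union of small closed balls around the points of $Z$ and a
sufficiently large compact subset of $\ol D\setminus\{p=0\}$. By \eqref{e:conv} there is
$\eta'>0$ such that the inequalities \eqref{e:copy} hold whenever the difference in question
is at most $2R$ on $\ol D$ and extends holomorphically to $K$ with modulus at most $\eta'$.
Below, constants $C$ depend only on the fixed data and $\eta$, whereas $O(r)$ may depend on
$F$, $\Lambda'$, $E$ and $T$.

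Fix $b\in E_r$, and put $\tau=\tau_{r,b}$ and $w=F(\xi_b)$. By \eqref{e:tau}, the terms of
$U\circ\tau$ with index $b'\ne b$ involve the maps $\tau_{1,d}^{-1}$ for a $T$-separated set
of numbers $d$ with $|d|\ge T$. For large $T$ and small $r$, Lemma~\ref{l:decay}(i) therefore
gives
\begin{equation}\label{e:main}
\big|F_r\circ\tau-G_w-K_b-(1-k)(F\circ\tau-w)\big|\le\big(CT^{-2}+O(r)\big)(1+\|c\|)
\quad\text{on }K.
\end{equation}
At $\zeta\in Z$ we have $1-k=0$ and $K_b=c_{b\zeta}$. Thus the equations
$F_r(\tau_{r,b}\zeta)=H(\zeta)$, for $(b,\zeta)\in E_r\times Z$, take the form $c+\Xi(c)=0$,
where $\Xi$ is affine and $\|\Xi(c)\|\le2CT^{-2}(1+\|c\|)$ for small $r$. If
$2CT^{-2}\le\frac12$, then $\Xi$ is a contraction and there is a solution with
$\|c\|\le4CT^{-2}$. We use this solution.

Now let $z\in\ol D$, and let $b\in E_r$ be nearest to $\im s(z_1)$ (arbitrary if $z_1=-1$).
By Lemma~\ref{l:decay}(iii), the other terms of $U(z)$ add up to at most $CT^{-2}$. If
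$|F(z)|<\kappa$, it follows that
\[ \big|F_r(z)-G_{F(z)}(\tau_{r,b}^{-1}z)\big|\le CT^{-2}+O(r). \]
The values of all the maps $G_w$ form a compact subset of $Y'$, so $F_r(z)\in Y'$ if $T$ is
large and $r$ is small. The remaining set $\{z\in\ol D:|F(z)|\ge\kappa\}$ is compact and
contains no $\xi_b$ with $b\in E$, so $F_r\to F$ uniformly on it. This proves (iii).

Finally, $F\circ\tau-w\to0$ on $K$, uniformly in $b$. By \eqref{e:main},
$|F_r\circ\tau-G_w|\le\eta'$ on $K$ if $T$ is large and $r$ is small, and (ii) follows. None
of the conditions imposed on $T$ involves $F$, $\Lambda'$ or $E$.
\end{proof}

By a \emph{line measure} on $\Lambda$ we mean a sum of measures $\lm_*(g_\lm\,dt)$, where
$\lm\in\Lambda$ and $0\le g_\lm\in L^\infty(\TT)$. A bounded holomorphic function on $D$,
with values in $\C$ or in a Hilbert space, is integrated against such a measure by taking its
nontangential boundary values along each line. These exist almost everywhere by Fatou's
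theorem.

\begin{prop}\label{p:max}
Let $m$ be a line measure on $\Lambda$ with $\int f\,dm=f(0)$ for all $f\in H^\infty(D)$.
Suppose that $\beta>0$ and
\[ \int|G_w-w|^2\,dm\le\beta\qquad(|w|\le\kappa). \]
For each $\eta>0$ there is a countable family $(\gamma_i,w_i)$ such that:
\begin{enumerate}
\item any finitely many of its members are $\eta$-copies in a single $F\in\cO^N$ with
$F(\ol D)\subset Y'$;
\item for each holomorphic map $\ff$ from $D$ into the closed unit ball of a Hilbert space,
there is $i$ with
\[ \int\|\ff\circ\gamma_i-\ff(\gamma_i(0))\|^2\,dm\le3\beta/\kappa^2. \]
\end{enumerate}
\end{prop}

\begin{proof}
Decrease $\eta$ so that \eqref{e:copy} implies $2R\int|F\circ\gamma-G_w|\,dm\le\beta$, and
take $T$ from Lemma~\ref{l:row}. We construct maps $F_n:\ol D\to Y'$ and increasing finite
lists of $\eta$-copies in them, starting from $F_1=H$ and the copy $(\mathrm{id},0)$.

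At stage $n$, let $\Lambda_n'$ consist of the lines $\gamma_i\circ\lm$, where $\lm\in\Lambda$
and $(\gamma_i,w_i)$ is on the list. Select a line $\omega\circ\lm_0$ from $\Lambda_n'$, where
$\omega\in\Aut(D)$. We schedule the selections so that every line of $\bigcup_n\Lambda_n'$ is
selected infinitely often, always with the same $\omega$. Apply Lemma~\ref{l:row} to
$F_n\circ\omega$ and $\omega^{-1}\Lambda_n'$. Choose $E$ so that it fills
$\{b:|F_n(\omega\xi_b)|<\kappa\}$ up to a set of measure less than $2^{-n}$ for $db/(1+b^2)$.
Put $F_{n+1}=(F_n\circ\omega)_r\circ\omega^{-1}$, and add to the list the copies
\[ \big(\omega\circ\tau_{r,b},\ F_n(\omega\xi_b)\big)\qquad(b\in E_r). \]
Here $r<1/n$ is taken so small that the earlier copies are still $\eta$-copies in $F_{n+1}$,
that $\|(F_{n+1}-F_n)\circ\lm\|_2<2^{-n}$ for $\lm\in\Lambda_n'$, and that
\begin{equation}\label{e:osc}
|F_n(\omega\xi_b)-F_n(\omega\xi_{b'})|<1/n\qquad\text{whenever }|b-b'|\le Tr.
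\end{equation}
This gives (i). Also, $F_n$ converges to a limit $F_\infty$ almost everywhere on the boundary
circle of each line in $\bigcup_n\Lambda_n'$.

Given $\ff$, put
\[ M=\sup_i\big(\|\ff(\gamma_i(0))\|^2-\kappa^{-2}|w_i|^2\big), \]
so that $0\le M\le1$. We claim that, almost everywhere on each of these circles,
\begin{equation}\label{e:bdry}
\|\ff\|^2-\kappa^{-2}|F_\infty|^2\le M.
\end{equation}
This is clear where $|F_\infty|\ge\kappa$. By the Borel--Cantelli lemma, almost every $b$ with
$|F_\infty(\omega\xi_b)|<\kappa$ belongs to $E$ at all sufficiently late stages at which
$\omega\circ\lm_0$ is selected. At each such stage choose $b'\in E_r$ with $|b-b'|\le Tr$. By
\eqref{e:tau}, the points $\gamma_i(0)$ of the corresponding copies tend to $\omega\xi_b$
nontangentially along this line. By \eqref{e:osc}, their vectors $w_i$ tend to
$F_\infty(\omega\xi_b)$. This proves the claim.

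Since $m$ represents the origin and $G_w(0)=w$, we have $\int|G_w|^2dm\le|w|^2+\beta$. By the
choice of $\eta$, it follows that $\int|F_\infty\circ\gamma_i|^2dm\le|w_i|^2+2\beta$ for every
$i$. Choose $i$ at which the supremum $M$ is attained to within $\beta/\kappa^2$, and integrate
\eqref{e:bdry} against $(\gamma_i)_*m$. We get
\[ \int\|\ff\circ\gamma_i\|^2\,dm\le M+\kappa^{-2}(|w_i|^2+2\beta)
   \le\|\ff(\gamma_i(0))\|^2+3\beta/\kappa^2. \]
This is (ii), because $\int\ff\circ\gamma_i\,dm=\ff(\gamma_i(0))$.
\end{proof}

\section{Frames, pictures, and a Ramsey-type theorem}\label{s:ramsey}
Fix a bounded convex domain $X\subset\C^N$, a non-empty finite set $V\subset X$, and $\theta>0$.

\begin{thm}\label{t:ramsey}
There exist $F\in\cO^N$ with $F(\ol D)\subset X$ and a random map $\zeta:V\to D$ with the
following properties. We always have $|F(\zeta(x))-x|<\theta$ for $x\in V$. For each
$f\in\cB$, with probability at least $1-\theta$,
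\begin{equation}\label{e:ramsey}
|f(\zeta(x))-f(\zeta(y))|\le d_X(x,y)+3\theta\qquad\text{for all }x,y\in V.
\end{equation}
\end{thm}

To prove this we first represent each pair of points of $V$ by a pair of points of $D$. We then
force the various representatives of the same point to behave alike.

\begin{dfn}
A \emph{frame} is a family of lines $(\lm_{xy})_{x,y\in V}$ such that
\[ d_D(\lm_{xy}(0),\lm_{yx}(0))<d_X(x,y)+\theta\qquad(x,y\in V). \]
The entry $\lm_{xy}$ has \emph{colour} $x$. For $Y\subset\C^N$ open and $V'\subset V$, a
\emph{$(Y,V',\eps)$-picture} consists of a map $F\in\cO^N$ with $F(\ol D)\subset Y$ and a random
frame such that, for all $x,y\in V$:
\begin{itemize}
\item[(P1)] $|F(\lm_{xy}(0))-x|<\eps$ always;
\item[(P2)] if $x\notin V'$, then $F(\lm_{xy}(1))=x$ and $[F\circ\lm_{xy}]<\eps$ always;
\item[(P3)] if $x\in V'$, then $\EE|f(\lm_{xy}(0))-f(\lm_{xx}(0))|^2\le\eps^2$ for every
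$f\in\cB$.
\end{itemize}
\end{dfn}

\begin{lem}\label{l:base}
There is a convex open set $Y$, with $V\subset Y\Subset X$, such that
$(Y,\emptyset,\eps)$-pictures exist for all $\eps>0$.
\end{lem}

\begin{proof}
In this proof a \emph{disc} is a map which is holomorphic near $\ol\DD$ and sends $\ol\DD$ into
$X$. We first find a disc $u$ and distinct points $t_{xy}\in(-1,1)$ with
\[ u(t_{xy})=x,\qquad d_\DD(t_{xy},t_{yx})<d_X(x,y)+\theta. \]
By Lempert's theorem \cite{Lempert}, $d_X(x,y)$ is the infimum of $d_\DD(0,t)$ over all discs
sending $0$ to $x$ and some $t\in[0,1)$ to $y$. (For balls and polydiscs this is elementary.) So
each pair $\{x,y\}$ can be handled by its own disc, a constant one if $x=y$. It suffices to merge
two discs $u_1,u_2$ with finite marked sets $S_1,S_2\subset(-1,1)$.

Let $B_j$ be a finite Blaschke product with zero set $S_j$, normalized by $B_1(1)=B_2(-1)=1$. Put
$\varphi(t)=(t-\rho)/(1-\rho t)$ and
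\[ g=\frac{\chi(B_1)}{\chi(B_1)+\chi(B_2\circ\varphi)}, \]
where $\chi$ is a thin cut-off and then $\rho$ is close to $1$. At each point of $\ol\DD$, both
summands in the denominator are near $[0,1]$ and at least one is near $1$. Hence $g$ takes its
values near $[0,1]$, and by convexity $(1-g)u_1+g\cdot(u_2\circ\varphi)$ is a disc. It agrees with
$u_1$ on $S_1$ and with $u_2\circ\varphi$ on $\varphi^{-1}(S_2)$, as required.

Next define $\pi:D\to\DD$ and lines $\lm^a$, for $-1<a<1$, by
\begin{align*}
\pi(z)&=z_1, & \lm^a(t)&=(a,\sqrt{1-a^2}\,t) &&\text{in the ball},\\
\pi(z)&=s\big(\sqrt{s(z_1)}\sqrt{s(z_2)}\big), & \lm^a(t)&=\tau_{s(a),0}(it,-it)
&&\text{in the bidisc}.
\end{align*}
Then $\pi\circ\lm^a\equiv a$ and $\lm^a(0)=\lm_0(a)$. The function $\pi$ is holomorphic near all
but at most two points of $\lm^a(\TT)$, and in particular near the tip. The lines
$\lm_{xy}=\lm^{t_{xy}}$ form a frame with distinct tips. Put $F(z)=u(\pi(\rho z))$. By
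\eqref{e:conv}, $\|F\circ\lm_{xy}-x\|_*\to0$ as $\rho\to1$, and adding a polynomial map that tends
to zero makes the values at the tips exact. Any convex open $Y$ with
$u(\ol\DD)\subset Y\Subset X$ will do.
\end{proof}

\begin{lem}\label{l:step}
Let $V\subset Y\Subset Y'$, where $Y$ and $Y'$ are bounded, convex and open, and let
$v\in V\setminus V'$. If $(Y,V',\eps)$-pictures exist for all $\eps>0$, then so do
$(Y',V'\cup\{v\},\eps)$-pictures.
\end{lem}

\begin{proof}
Translate so that $v=0$. In this proof, constants $C$ depend only on $V$, $Y$ and $Y'$. Choose a
polynomial $e$ on $\C^N$ with $e(0)=0$ and $e=1$ on $V\setminus\{0\}$. Put $\kappa=\sqrt\eps$, and
take $\eps$ so small that each of the maps
\[ \Theta_w(x)=x+(1-e(x))w\qquad(|w|\le\kappa) \]
is $2$-Lipschitz on $Y$ and sends $Y$ into $Y'$. Note that $\Theta_w$ sends $0$ to $w$ and fixes
the other points of $V$. Starting from a $(Y,V',\eps)$-picture with map $F$, we construct a
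$(Y',V'\cup\{0\},C\sqrt\eps)$-picture.

Among the entries of all values of the random frame, let $\Lambda_0$ be the set of those of colour
$0$, and $\Lambda_1$ the set of those whose colour is not in $V'\cup\{0\}$. Their sets of tips
$Z_0$ and $Z_1$ are disjoint by (P2). We may assume that they are separated. Indeed, in the bidisc
we can multiply all entries of colour $0$ by a generic unimodular number close to $1$, and restore
the values at the tips by adding a small polynomial map to $F$. This preserves all the strict
inequalities and does not affect (P3).

\emph{Step 1: joining the lines of colour $0$.} Since $Y$ is convex and contains $0$, there is a
cut-off $\chi$ with $\chi(\ol\DD)\cdot F(\ol D)\subset Y$. Apply Lemma~\ref{l:join}, with $S$ the
set of centres of all entries, and put
\[ H=\chi(B)\,(F+P). \]
Here $P$ is the polynomial map, given by a fixed interpolation operator, which vanishes on $Z_0$
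and makes $H=F$ on $Z_1$. It tends to zero with the parameter $\eta$ of Lemma~\ref{l:join}. If that
parameter is small enough, then $H(\ol D)\subset Y$, the map $H$ satisfies (P1), and
\eqref{e:rules} gives
\begin{equation}\label{e:H}
H(\lm(1))=F(\lm(1)),\qquad[H\circ\lm]<2\eps\qquad(\lm\in\Lambda_0\cup\Lambda_1).
\end{equation}
Also $H=0$ on $W$. After moving all the data by the automorphism in Lemma~\ref{l:join}(iv), we may
assume that $0\in W$ and $H\in\cJ^N$. Let $\Lambda$ consist of all the entries of the frames,
together with lines parametrizing the traces in $W$.

\emph{Step 2: a representing measure.} Let $z,z'\in D$ lie on the same trace. The Poisson measure
of $z$ on that trace dominates a positive multiple of the Poisson measure of $z'$. So, for all
small $a>0$, there is a line measure $\nu$ on that trace with $f(z)=af(z')+\int f\,d\nu$ for
$f\in H^\infty(D)$. As $W\cap D$ is connected, we can chain these identities from $0$ to each point
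$\lm(q_\lm)$, and then average. Put
\[ n_\lm=\sum_{y\in V}\PP(\lm_{0y}=\lm)\qquad(\lm\in\Lambda_0), \]
so that $\sum n_\lm=|V|$. We obtain $a>0$ and a line measure $\nu$ carried by $W$ such that
\[ f(0)=\int f\,d\nu+a\sum_{\lm\in\Lambda_0}\frac{n_\lm}{1-|q_\lm|^2}\,f(\lm(q_\lm))
   \qquad(f\in H^\infty(D)). \]
By Poisson's formula, the line measure
\[ m=\nu+a\sum_{\lm\in\Lambda_0}n_\lm\,\lm_*\big(|t-q_\lm|^{-2}dt\big) \]
represents the origin. We have no lower bound for $a$, but it will cancel.

For $t\in\TT$, Lemma~\ref{l:join}(ii) gives $\frac13|t-1|\le|t-q_\lm|\le2$. Since $H$ vanishes on
$W\cup Z_0$, the first inequality and \eqref{e:H} yield
\begin{equation}\label{e:upper}
\int|H|^2\,dm\le9a\sum n_\lm[H\circ\lm]^2\le36|V|a\eps^2.
\end{equation}
For a bounded holomorphic map $\ff$ from $D$ to a Hilbert space, the second yields
\begin{equation}\label{e:lower}
Q(\ff):=\sum_{\lm\in\Lambda_0}n_\lm\|\ff(\lm(0))-\ff(0)\|^2\le\frac4a\int\|\ff-\ff(0)\|^2\,dm.
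\end{equation}

\emph{Step 3: choosing a random copy.} Put $k=e(H)\in\cJ$. Then $G_w=\Theta_w\circ H$, and the
assumptions of Section~\ref{s:copies} hold. As $|G_w-w|\le2|H|$, the estimate \eqref{e:upper} lets
us apply Proposition~\ref{p:max} with $\beta=144|V|a\eps^2$ and $\eta=\eps$. By \eqref{e:lower}, for
each holomorphic $\ff$ with $\|\ff\|\le1$ there is $i$ such that
\begin{equation}\label{e:Q}
Q(\ff\circ\gamma_i)\le\frac{12\beta}{a\kappa^2}=C_0\eps,\qquad\text{where }C_0=1728|V|.
\end{equation}

The functions $Q_i(f)=Q(f\circ\gamma_i)$ are continuous on $\cB$. We claim that some finite convex
combination of them is less than $2C_0\eps$ everywhere. Otherwise, the Hahn--Banach theorem separates
their convex hull from the open convex set $\{g\in C_\R(\cB):g<2C_0\eps\}$. This gives a probability
measure $\mu$ on $\cB$ with $\int Q_i\,d\mu\ge2C_0\eps$ for all $i$. Let $\ff(z)\in L^2(\mu)$ be the
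function $f\mapsto f(z)$. Then $\ff$ is holomorphic, $\|\ff\|\le1$, and
$Q(\ff\circ\gamma_i)=\int Q_i\,d\mu$, contradicting \eqref{e:Q}.

There are therefore $F'\in\cO^N$ with $F'(\ol D)\subset Y'$ and a random $\eps$-copy $(\gamma,w)$ in
$F'$ such that $\EE\,Q(f\circ\gamma)<2C_0\eps$ for all $f\in\cB$. Take it to be independent of the
frame. The new picture consists of $F'$ and the random frame $(\gamma\circ\lm_{xy})$.

By \eqref{e:copy}, \eqref{e:H} and the properties of $\Theta_w$, condition (P1) holds with bound
$3\eps+\kappa$, and (P2) holds with bound $5\eps$. For colours in $V'$, condition (P3) is inherited,
since $f\circ\gamma\in\cB$. For the colour $0$, comparing both values with $f(\gamma(0))$ gives
\[ \EE|f(\gamma\lm_{0y}(0))-f(\gamma\lm_{00}(0))|^2\le4\,\EE\,Q(f\circ\gamma)\le8C_0\eps.
   \qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:ramsey}]
Take $Y_0$ from Lemma~\ref{l:base}, and choose convex open sets
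$Y_0\Subset Y_1\Subset\dots\Subset Y_{|V|}=X$. Applying Lemma~\ref{l:step} once for each colour, we
obtain $(X,V,\eps)$-pictures for all $\eps>0$. Take one with $\eps\le\theta$ and
$|V|^2\eps^2\le\theta^3$, and put $\zeta(x)=\lm_{xx}(0)$. Let $f\in\cB$. By Chebyshev's inequality,
with probability at least $1-\theta$ we have $|f(\lm_{xy}(0))-f(\zeta(x))|\le\theta$ for all $x,y$.
The definition of a frame then gives \eqref{e:ramsey}.
\end{proof}

\section{Constructing almost multiplicative states}\label{s:main}

\subsection{Convex domains in the character space}

\begin{lem}\label{l:transfer}
Suppose that $\Omega$ almost retracts onto $D$. For $n\in\N$, let $F_n\in\cO^N$ map $\ol D$ into $X$,
and let $S_n\subset D$ be finite. There are holomorphic maps $\Phi:\Omega\to\ol X$ and
$a_n:D\to\Omega$ such that $|\Phi\circ a_n-F_n|\le1/n$ on $S_n$ for every $n$.
\end{lem}

\begin{proof}
We construct $a_n$ and $\Phi_n$ inductively, with $\Phi_n(\Omega)\Subset X$ and
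$|\Phi_n\circ a_l-F_l|<1/l$ on $S_l$ for $l\le n$. By Montel's theorem, we may then take $\Phi$ to be
the limit of a subsequence. Start with a constant $\Phi_0$.

At stage $n$, fix a cut-off $\chi$ so thin that the points $(1-\chi(t))x+\chi(t)y$, with $|t|\le1$,
$x\in\Phi_{n-1}(\Omega)$ and $y\in F_n(\ol D)$, lie in a compact subset of $X$. Put
$S=\bigcup_{l<n}a_l(S_l)$. Passing to a subsequence, we may assume that $\beta_j$ converges in $\ol D$
at each point of $S$. Choose $\xi\in\Gamma$ different from these limits. A high power $h$ of
$\frac12(1+\langle z,\xi\rangle/|\xi|^2)$ is as small as we wish at these limits, and
$|h|\le1=h(\xi)$. Next choose $\gamma\in\Aut(D)$ which takes $S_n$ so close to $\xi$ that
$h\circ\gamma$ is as near to $1$ on $S_n$ as we wish. Put
\[ a_n=\alpha_j\circ\gamma,\qquad g=\chi\circ h\circ\beta_j,\qquad
   \Phi_n=(1-g)\Phi_{n-1}+g\cdot(F_n\circ\gamma^{-1}\circ\beta_j). \]
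For large $j$, the function $g$ is near $0$ on $S$ and near $1$ on $a_n(S_n)$, and
$\gamma^{-1}\circ\beta_j\circ a_n$ is near the identity on $S_n$. The required inequalities follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:C}]
Choose finite sets $V_1\subset V_2\subset\cdots$ whose union is dense in $X$. Let $F_n$ and $\zeta_n$
be given by Theorem~\ref{t:ramsey} for $V_n$ and $\theta=1/n$. Let $J$ be the set of pairs $(n,\zeta)$
such that $\zeta$ is a value of $\zeta_n$. For $f=(f_n)$ in the unit ball of
$\ell^\infty(H^\infty(D))$, let $J_f$ be the set of pairs $(n,\zeta)$ for which $f_n$ satisfies
\eqref{e:ramsey} on $V_n$ with $\theta=1/n$. If $n>l$, any $l$ of the sets $J_f$ have a common element
of the form $(n,\zeta)$. Hence, given a free ultrafilter $\mathcal V$ on $\N$, there is an ultrafilter
$\mathcal U$ on $J$ which projects onto $\mathcal V$ and contains every $J_f$. For $x\in\bigcup V_n$ put
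\[ \sigma_x'(f)=\lim_{(n,\zeta)\to\mathcal U}f_n(\zeta(x)). \]
These are characters of $\ell^\infty(H^\infty(D))$, and $\|\sigma_x'-\sigma_y'\|\le d_X(x,y)$.

If $\cA=H^\infty(\Omega)$, apply Lemma~\ref{l:transfer} with $S_n$ the set of all possible points
$\zeta_n(x)$, and put $\sigma_x(f)=\sigma_x'((f\circ a_n)_n)$. If $\cA=\ell^\infty(A)$, regard $F_n$ as a
function of the first two variables and put $\Phi=(F_n)_n$. In this case define $\sigma_x$ by setting the
other variables equal to zero and applying $\sigma_x'$. These characters pass to the ultrapower along
$\mathcal V$.

In every case $\|P(\Phi)\|\le\sup_X|P|$, $\sigma_x(\Phi)=x$ and $\|\sigma_x-\sigma_y\|\le d_X(x,y)$. The
map $x\mapsto\sigma_x$ extends to $X$ by continuity. Since $X$ is convex, each element of the unit ball of
$H^\infty(X)$ is a pointwise limit of polynomials bounded by $1$ on $X$. Testing on the elements $P(\Phi)$
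therefore gives $\|\sigma_x-\sigma_y\|\ge d_X(x,y)$.
\end{proof}

\subsection{Averaging over a real sphere}
We use concentration of measure in the form of the Poincar\'e inequality (see \cite{Ledoux}): a real
$L$-Lipschitz function on $S^{N-1}\subset\R^N$ has variance at most $L^2/(N-1)$ for the uniform probability
measure $d\xi$.

\begin{proof}[Proof of Theorems~\ref{t:A} and~\ref{t:B}]
Let $0<\delta<1$. Among the maps $t\mapsto(t-c)/(1-ct)$, $0<c<1$, choose $h_1$, and then $\rho\in(0,1)$, so
that
\[ |h_1(\rho)-h_1(0)|>2-\delta/2. \]
Choose a second such map $h_2$, and then $r\in(0,1)$, so that
\[ |h_2(r^2)-h_2(t)|>2-\delta\qquad(|t|\le\rho). \]
These choices do not depend on $N$. Apply Theorem~\ref{t:C} to $X=\BB^N$, and define a state on $\cA$ by
\[ \psi(f)=\int_{S^{N-1}}\sigma_{r\xi}(f)\,d\xi. \]
Cauchy's estimate gives $d_X(x,y)\le|x-y|/(1-r)$ for $|x|,|y|\le r$. So the integrand is Lipschitz with
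constant $\|f\|/(1-r)$. Applying the Poincar\'e inequality to real and imaginary parts, and then the
Cauchy--Schwarz inequality, we obtain
\[ |\psi(fg)-\psi(f)\psi(g)|\le\frac{2\|f\|\|g\|}{(1-r)^2(N-1)}. \]
Thus $\psi$ is $\delta$-multiplicative for large $N$.

Let $\phi$ be any character of $\cA$, and put $a=\phi(\Phi)$. The inequality $\|P(\Phi)\|\le\sup_X|P|$ shows
that $|a|\le1$. It also shows that
\begin{equation}\label{e:far}
\|\psi-\phi\|\ge\Big|\int g(r\xi)\,d\xi-g(a)\Big|
\end{equation}
for every $g$ in the unit ball of the ball algebra $A(\BB^N)$.

If $|a|\le\rho$, take $g(z)=h_2(z_1^2+\dots+z_N^2)$. This function equals $h_2(r^2)$ on the real sphere of
radius $r$, while $|a_1^2+\dots+a_N^2|\le\rho$. So the right side of \eqref{e:far} exceeds $2-\delta$.

If $|a|>\rho$, take $g=h_1\circ\ell$, where $\ell(z)=\rho\langle z,a\rangle/|a|^2$. Then $g(a)=h_1(\rho)$ and
$\int|\ell(r\xi)|^2d\xi\le1/N$. So the right side of \eqref{e:far} is at least
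$2-\delta/2-\Lip(h_1)/\sqrt N$. This exceeds $2-\delta$ for large $N$, independently of $\phi$.

Finally, $\psi$ is at distance $1$ from the zero functional. Hence $\cA$ is not AMNM.
\end{proof}

\section{Final examples}

\begin{eg}\label{eg:domains}
For $n\ge2$, coordinate projections retract $\BB^n$ onto $\BB^2$ and $\DD^n$ onto $\DD^2$. Now let
$\Omega\subset\C^n$ be a bounded domain with $C^2$ boundary. At a boundary point farthest from the origin,
$\Omega$ touches the boundary of a ball containing it. Kim and Zhang \cite[Theorem~3.1]{KZ} proved that the
squeezing function tends to $1$ at such a point. In particular, there are injective holomorphic maps
$\beta_j:\Omega\to\BB^n$ whose images contain $r_j\BB^n$, where $r_j\to1$. Taking
$\alpha_j(z)=\beta_j^{-1}(r_jz)$, we see that $\Omega$ almost retracts onto $\BB^n$. This includes the case
$n=1$, and almost retraction is preserved by products. Hence Theorem~\ref{t:A} applies to every finite product
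of bounded $C^2$ domains whose total dimension is at least two.
\end{eg}

\begin{eg}
With the hyperbolic metric of $\DD^N$, the set $(-1,1)^N$ is isometric to the real space $\ell_\infty^N$. By
Theorem~\ref{t:C}, every finite metric space therefore embeds isometrically in a Gleason part of
$H^\infty(\BB^2)$, and in one of $H^\infty(\DD^2)$, when the parts carry their hyperbolic metrics. In
$M(H^\infty(\DD))$, by contrast, each part is a point or an analytic disc \cite{Hoffman}. So
Theorem~\ref{t:C} fails for the disc, and our argument does not decide whether $H^\infty(\DD)$ is AMNM.
\end{eg}

\begin{rem}
The characters $\sigma_x$ of $H^\infty(\Omega)$ are weak$^*$ limits of evaluations at points of $\Omega$. Thus
the states in Theorem~\ref{t:A} are averages of characters which lie in a single Gleason part, and none of
which belongs to the corona.
\end{rem}

\end{document}
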